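\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[A positive kernel and moving potentials]{A Positive Kernel Approach to
Wave Equations with Moving Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Chen's reversed Strichartz estimates along
time-like trajectories in $\R^3$, and of his Strichartz and energy estimates
for the wave equation with a moving potential. The space-time norms involved
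are all controlled by one norm, which is built from the nonnegative kernel of
$\cos(t\sqrt{-\Delta})/(-\Delta)$ and is stable under Lorentz transformations.
We use neither the structure formula for wave operators nor a comparison of
energies in different frames. The potential may approach its limiting straight
line arbitrarily slowly.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\sqrt{-\Delta}$ on $\R^3$ and $S(t)=\sin(tA)/A$. The solution of
\[
\partial_{tt}u-\Delta u=F,\qquad u(x,0)=g(x),\quad u_t(x,0)=f(x)
\]
is
\begin{equation}\label{eq:free}
u(t)=S(t)f+\cos(tA)g+\int_0^tS(t-s)F(s)\,ds .
\end{equation}
When $F=0$, the size of the data $E:=\|f\|_{L^2}+\|g\|_{\dot H^1}$ controls the
Strichartz norms $L^p_tL^q_x$ for
\begin{equation}\label{eq:pq}
2<p\le\infty,\qquad \frac1p+\frac3q=\frac12,
\end{equation}
see Ginibre--Velo \cite{GV} and Keel--Tao \cite{KT}. The endpoint
$L^2_tL^\infty_x$ is false, by Klainerman--Machedon \cite{KM}.
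Beceanu--Goldberg \cite{BecGo} showed that the reversed norms
$L^\infty_xL^2_t$ and $L^{6,2}_xL^\infty_t$ are nevertheless controlled by $E$,
also on the continuous spectrum of $H=-\Delta+V$.

\smallskip

Linearization around a traveling soliton leads to the equation
\begin{equation}\label{eq:moving}
\partial_{tt}u-\Delta u+V(x-Y(t))u=0,\qquad u(x,0)=g(x),\quad u_t(x,0)=f(x).
\end{equation}
Here one needs reversed estimates in which time is integrated along a curve.
Chen obtained them for straight lines in \cite{C2} and for general time-like
trajectories in \cite{C1}, and applied them to \eqref{eq:moving}. The proofs in
\cite{C1} use the structure formula for wave operators of Beceanu--Schlag
\cite{BeSch}, a comparison of the energies in two Lorentz frames, the
Christ--Kiselev lemma, and an integration of the unstable mode from
$t=\infty$. For related results based on local energy decay and exponential
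dichotomies, see Metcalfe--Sterbenz--Tataru \cite{MST} and Chen--Jendrej
\cite{CJ}.

\smallskip

In this paper we prove the results of \cite{C1} on trajectories and moving
potentials without these tools. We work with the convolution kernel
\begin{equation}\label{eq:K}
K(x,t)=\frac{\one_{\{|x|>|t|\}}}{4\pi|x|}\qquad\text{of}\qquad
K(t):=\frac{\cos(tA)}{A^2}.
\end{equation}
It is the $TT^*$ kernel of the homogeneous problem. It also dominates the
inhomogeneous problem, through the pointwise inequalities
\[
|S(t)h|\le K(t)|\nabla h|,\qquad 0\le 2S(a)S(b)\le K(a-b)\quad(a,b>0),
\]
the second of which compares kernels. Finally, a Lorentz transformation changes
$K$ only by a bounded factor. It is therefore enough to estimate a single norm
defined by $K$, and this can be done in any frame.

\smallskip

Several ingredients are borrowed. The use of $\cos(tA)/A^2$ to prove both
regular and reversed Strichartz estimates is due to \cite{BecGo}, which also
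contains norm versions of the first inequality above. The bound for $K$ along a
trajectory by $1/|x-y|$ is in \cite[Section 4]{C1}. The passage from weighted
$L^2$ bounds to Strichartz estimates follows the scheme of Rodnianski--Schlag
\cite{RS}. Local energy decay is derived from Huygens' principle as in
Smith--Sogge \cite{SS}, and the resolvent bound by the method of Agmon
\cite{Agm}. Our finite-time estimate with a term at the final time is in the
spirit of the two point estimates of \cite{MST}.

\subsection{Main results}

\begin{defn}[Admissible trajectories]
We call $Y:\R\to\R^3$ admissible if $|Y(t)-Y(s)|\le\ell|t-s|$ for some
$\ell<1$ and all $t,s$. For any trajectory we put $u^Y(x,t):=u(x+Y(t),t)$.
\end{defn}

The choice $Y=0$ or $Z=0$ below gives the unshifted norms.

\begin{thm}[Free equation]\label{thm:free}
Let $Y,Z$ be admissible and let $u$ be given by \eqref{eq:free}. With constants
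depending only on $\ell$,
\begin{align}
\|u^Y\|_{L^\infty_xL^2_t}+\|u^Y\|_{L^{6,2}_xL^\infty_t}
&\lesssim E+\min\big\{\|\nabla F^Z\|_{L^1_xL^2_t},\,
\|\nabla F^Z\|_{L^{6/5}_xL^1_t}\big\},\label{eq:a}\\
\|u^Y\|_{L^\infty_xL^2_t}&\lesssim E+\|F^Y\|_{L^{3/2,1}_xL^2_t},\label{eq:b}\\
\|u^Y\|_{L^{6,2}_xL^\infty_t}&\lesssim E+\|F^Y\|_{L^{6/5,2}_xL^\infty_t}.
\label{eq:c}
\end{align}
If $Y$ and $Z$ move parallel to one direction $d$, and $\hat d$ is the plane
orthogonal to $d$, then
\begin{equation}\label{eq:d}
\|u^Y\|_{L^\infty_xL^2_t}\lesssim E+\|F^Z\|_{L^1_dL^{2,1}_{\hat d}L^2_t}.
\end{equation}
\end{thm}

Next we add a stationary potential. Let $\W$ be the space with norm
$\|h\|_\W=\|\jp{x}h\|_{L^2}$.

\begin{defn}\label{def:regular}
A real potential $V$ is regular if $V\in\W$ and the equation
$\psi=-(-\Delta)^{-1}V\psi$ has no nonzero solution in $L^\infty$. We write
$P_c$ for the projection onto the continuous spectrum of $H=-\Delta+V$, and
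$P_b=I-P_c$.
\end{defn}

The class $B^{1+}\cap L^2$ used in \cite{C1} is contained in $\W$.

\begin{thm}[Stationary potential]\label{thm:pert}
Let $V$ be regular and
\[
u(t)=\frac{\sin(t\sqrt H)}{\sqrt H}P_cf+\cos(t\sqrt H)P_cg
+\int_0^t\frac{\sin((t-s)\sqrt H)}{\sqrt H}P_cF(s)\,ds .
\]
Then \eqref{eq:a} and \eqref{eq:d} hold for the same $Y,Z$ as in Theorem
\ref{thm:free}, and \eqref{eq:b} holds for $Y=0$. The constants depend on
$\ell$ and $V$.
\end{thm}

We turn to \eqref{eq:moving}. After a rotation, the limiting velocity is
$\vec\mu=(\mu,0,0)$ with $|\mu|<1$. Its rest frame is given by the Lorentz
transformation
\[
t'=\gamma(t-\mu x_1),\quad x'=(\gamma(x_1-\mu t),x_2,x_3),\qquad
\gamma=(1-\mu^2)^{-1/2},
\]
and we write $u_L(x',t')=u(x,t)$. In this frame $V(x-\vec\mu t)$ becomes
$\widetilde V(x'):=V(x_1'/\gamma,x_2',x_3')$.

\begin{defn}[Scattering states]\label{def:scat}
Assume that
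\begin{enumerate}
\item $V$ is real and $|V(x)|\lesssim\jp{x}^{-\alpha}$ for some $\alpha>3$;
\item $\eta(t):=Y(t)-\vec\mu t$ is measurable, bounded, and tends to $0$ as
$t\to+\infty$;
\item $H=-\Delta+\widetilde V$ has no eigenvalue and no resonance at zero. A
resonance is a solution of $H\psi=0$ such that $\jp{x}^{-\sigma}\psi\in L^2$
for all $\sigma>\frac12$ but not for $\sigma=\frac12$.
\end{enumerate}
A solution of \eqref{eq:moving} with $(u,u_t)\in C(\R;\dot H^1\times L^2)$ is a
scattering state if $\|P_bu_L(t')\|_{L^2}\to0$ as $t'\to+\infty$.
\end{defn}

\begin{thm}[Moving potential]\label{thm:moving}
Let $u$ be a scattering state, let $(p,q)$ satisfy \eqref{eq:pq}, and let $Z$
be admissible. Then, with all time norms taken over $[0,\infty)$,
\begin{gather}
\|u\|_{L^p_tL^q_x}+\|u^Z\|_{L^\infty_xL^2_t}+\|u^Z\|_{L^{6,2}_xL^\infty_t}
\lesssim E,\label{eq:stri}\\
\sup_{t\ge0}\big(\|\nabla u(t)\|_{L^2}+\|u_t(t)\|_{L^2}\big)\lesssim E.
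\label{eq:energy}
\end{gather}
The total energy $\int|\nabla u|^2+|u_t|^2+V(x-Y(t))|u|^2\,dx$ is $O(E^2)$
uniformly in $t\ge0$. The constants do not depend on $u$.
\end{thm}

\begin{rem}
Theorem \ref{thm:free} contains Theorems 1.2 and 1.4 of \cite{C1}. Theorem
\ref{thm:moving} contains Theorems 1.13--1.15 and Corollary 1.16 there, and
removes the assumptions $|\eta(t)|\lesssim\jp{t}^{-\beta}$, $\beta>1$, and
$\nabla V\in L^1$. Theorem \ref{thm:pert} contains Theorem 1.6 and the
estimates along trajectories in Theorem 1.7. The latter also lists the
perturbed form of \eqref{eq:c} with $Y=0$. That inequality involves no
trajectory and is due to Beceanu--Goldberg \cite[Corollary 2 and Theorem
3]{BecGo}; we neither reprove it nor use it.
\end{rem}

\subsection*{Notation}
We write $\jp{x}=(1+|x|^2)^{1/2}$ and $\square=\partial_{tt}-\Delta$. The
retarded solution operators are
\[
\D F(t)=\int_{-\infty}^tS(t-s)F(s)\,ds,\qquad
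\D_HF(t)=\int_{-\infty}^t\frac{\sin((t-s)\sqrt H)}{\sqrt H}F(s)\,ds .
\]
Solutions may be taken real. Suprema in norms are essential suprema; for
continuous $u$ they are true suprema, by Fatou's lemma. A source measured in a
norm of $\nabla F$ is understood to lie in the closure of the test functions
for that norm. We use H\"older's inequality in Lorentz spaces, and the fact
that convolution with $1/|x|$ maps $L^{6/5,2}(\R^3)$ to $L^{6,2}(\R^3)$
\cite{ON}.

\subsection*{Organization}
Section \ref{sec:prelim} introduces the norm and proves its basic properties.
Section \ref{sec:lorentz} treats Lorentz transformations and the energy.
Theorems \ref{thm:free} and \ref{thm:pert} are proved in Section
\ref{sec:reversed}, and Theorem \ref{thm:moving} in Section \ref{sec:moving}.
Section \ref{sec:scat} deduces scattering. The appendix proves the resolvent
bound. Its one input beyond textbook material is the absence of positive
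eigenvalues.

\section{Preliminaries}\label{sec:prelim}

\subsection{A norm defined by the kernel}
For $t>0$ the kernel of $S(t)$ is the positive measure
$\delta(|x|-t)/(4\pi|x|)$. Since $K(t)=A^{-2}-\int_0^{|t|}S(r)\,dr$, formula
\eqref{eq:K} follows. For $\phi$ on $\R^{3+1}$ let
\[
I(\phi)=\int K(x-y,t-s)\phi(x,t)\phi(y,s)\,dx\,dt\,dy\,ds .
\]
If $\phi$ is bounded with compact support, the addition formula for the cosine
gives
\begin{equation}\label{eq:squares}
I(\phi)=\Big\|\int\frac{\sin(tA)}{A}\phi(t)\,dt\Big\|_{L^2}^2
+\Big\|\int\frac{\cos(tA)}{A}\phi(t)\,dt\Big\|_{L^2}^2 .
\end{equation}

\begin{defn}
We denote by $\|u\|_X$ the least constant such that
\[
\int|u|\phi\,dx\,dt\le\|u\|_X\,I(\phi)^{1/2}
\]
for all bounded, compactly supported $\phi\ge0$.
\end{defn}

This norm is translation invariant and increasing in $|u|$. It obeys
Minkowski's inequality and the monotone convergence theorem.

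\begin{lem}\label{lem:embed}
Let $Y$ be admissible and let $(p,q)$ satisfy \eqref{eq:pq}. For $\phi\ge0$,
\begin{equation}\label{eq:dual}
I(\phi)^{1/2}\lesssim\min\big\{\|\phi\|_{L^{p'}_tL^{q'}_x},\,
\|\phi^Y\|_{L^1_xL^2_t},\,\|\phi^Y\|_{L^{6/5,2}_xL^1_t}\big\}.
\end{equation}
Moreover,
\begin{gather}
\|u\|_{L^p_tL^q_x}+\|u^Y\|_{L^\infty_xL^2_t}+\|u^Y\|_{L^{6,2}_xL^\infty_t}
\lesssim\|u\|_X,\label{eq:embed}\\
\|u^Y\|_{L^2_tL^4_x(|x|<R)}\lesssim_R\|u\|_X.\label{eq:local}
\end{gather}
\end{lem}

\begin{proof}
For $p<\infty$ we have $\|K(\cdot,t)\|_{L^{q/2}}=c|t|^{-2/p}$. The first bound
in \eqref{eq:dual} then follows from Young's inequality in $x$ and the
Hardy--Littlewood--Sobolev inequality in $t$. For $p=\infty$, use
$K\le1/|x|$ and the latter inequality in $x$.

Suppose that $r:=|x+Y(t)-y-Y(s)|>|t-s|$. Then $(1-\ell)|t-s|\le|x-y|\le2r$.
Hence
\[
K\big(x+Y(t)-y-Y(s),t-s\big)\le k(x-y,t-s),\qquad
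k(x,t):=\frac{\one_{\{(1-\ell)|t|\le|x|\}}}{|x|},
\]
and $I(\phi)\le\int(k*\phi^Y)\phi^Y$. Now
\[
\|k(x,\cdot)\|_{L^1_t}=\frac2{1-\ell},\qquad
\|k(x,\cdot)\|_{L^\infty_t}=\frac1{|x|},\qquad
k\one_{\{|x|<2R\}}\in L^1_tL^2_x .
\]
By Young's inequality the first two facts give the other bounds in
\eqref{eq:dual}. The third gives
$I(\phi)^{1/2}\lesssim_R\|\phi^Y\|_{L^2_tL^{4/3}_x}$ when $\phi^Y$ is supported
in $|x|<R$. Duality yields \eqref{eq:embed} and \eqref{eq:local}.
\end{proof}

\subsection{Free waves and Duhamel terms}

\begin{lem}\label{lem:key}
Let $Z$ be admissible. Then
\begin{align}
\|S(t)f+\cos(tA)g\|_X&\le\|f\|_{L^2}+\|g\|_{\dot H^1},\label{eq:hom}\\
\|\D F\|_X&\le I(|\nabla F|)^{1/2},\label{eq:grad}\\
\|\D F\|_X&\lesssim\|F^Z\|_{L^2_t\W}.\label{eq:weight}
\end{align}
\end{lem}

\begin{proof}
Let $v$ be the free wave in \eqref{eq:hom}. By \eqref{eq:squares} and
Cauchy--Schwarz, $|\int v\phi|\le E\,I(\phi)^{1/2}\le E\,I(|\phi|)^{1/2}$.
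Giving $\phi$ the sign of $v$ proves \eqref{eq:hom}.

For $t>0$, the operator $S(t)A^{-2}=\int_0^tK(r)\,dr$ has the kernel
$M_t(x)=\min(t,|x|)/(4\pi|x|)$, and
\[
|\nabla M_t(x)|=\frac{t\,\one_{\{|x|>t\}}}{4\pi|x|^2}\le K(x,t).
\]
Since $S(t)h=-\sum_j\partial_jM_t*\partial_jh$, we obtain
$|S(t)h|\le K(t)|\nabla h|$. Thus $|\D F|\le K*|\nabla F|$, the convolution
being over $\R^{3+1}$. The form $I$ is positive semidefinite by
\eqref{eq:squares}, so
\[
\int|\D F|\phi\le\int(K*|\nabla F|)\phi\le I(|\nabla F|)^{1/2}I(\phi)^{1/2}
\]
for $\phi\ge0$. This is \eqref{eq:grad}.

For \eqref{eq:weight}, let $\phi\ge0$ and
$\psi(s)=\int_s^\infty S(t-s)\phi(t)\,dt$. Then
$\int|\D F|\phi\le\int|F|\psi$, so it suffices to show that
\begin{equation}\label{eq:psi}
\iint\jp{z-Z(s)}^{-2}\psi(z,s)^2\,dz\,ds\lesssim I(\phi).
\end{equation}
On the cone $|x-z|=t-s$ the triangle inequality gives
\[
\jp{z-Z(s)}^{-2}\le\omega(x,t,s):=\big\langle t-s-|x-Z(s)|\big\rangle^{-2}.
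\]
The function $s\mapsto t-s-|x-Z(s)|$ decreases at rate at least $1-\ell$, so
$\int\omega\,ds\le\pi/(1-\ell)$. We absorb the weight into one factor $\psi$:
\[
\jp{z-Z(s)}^{-2}\psi(z,s)\le
\int_s^\infty S(t-s)\big[\omega(\cdot,t,s)\phi(t)\big](z)\,dt .
\]
Multiply by the other factor and integrate in $z$. As kernels,
$2S(a)S(b)=K(a-b)-K(a+b)\le K(a-b)$, and therefore
\[
\int\jp{z-Z(s)}^{-2}\psi^2\,dz\le\frac12\int\omega(x,t,s)K(x-y,t-\tau)
\phi(x,t)\phi(y,\tau)\,dx\,dt\,dy\,d\tau .
\]
Integration in $s$ gives \eqref{eq:psi}.
\end{proof}

\subsection{Stationary potentials}
We need the following form of the limiting absorption principle, which is
proved in the appendix.

\begin{lem}\label{lem:lap}
Let $V$ be regular. Then $P_b=\sum_j\jp{\cdot,m_j}m_j$ is a finite sum, where
the $m_j$ are real and orthonormal, $Hm_j=-\kappa_j^2m_j$ with $\kappa_j>0$,
and $|m_j(x)|\lesssim e^{-\kappa_j|x|}$. Furthermore,
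\begin{equation}\label{eq:lap}
\sup_{\operatorname{Im}\lambda>0}
\|(H-\lambda^2)^{-1}P_c\|_{\W\to L^\infty}<\infty .
\end{equation}
\end{lem}

In particular $P_c$ is bounded on $\W$. We will often use the trivial bound
\begin{equation}\label{eq:mult}
\|Vh\|_{L^2_t\W}\le\|V\|_\W\|h\|_{L^\infty_xL^2_t}.
\end{equation}

\begin{cor}\label{cor:stat}
If $V$ is regular and $G$ vanishes for $t<0$, then
$\|\D_HP_cG\|_X\lesssim\|G\|_{L^2_t\W}$.
\end{cor}

\begin{proof}
Let $w=\D_HP_cG$ and $\widehat w(\lambda)=\int e^{i\lambda t}w(t)\,dt$. For
$\operatorname{Im}\lambda>0$ we have
$\widehat w(\lambda)=(H-\lambda^2)^{-1}P_c\widehat G(\lambda)$. By Plancherel's
theorem and \eqref{eq:lap},
\[
\|e^{-\epsilon t}w\|_{L^\infty_xL^2_t}
\lesssim\|\widehat w(\tau+i\epsilon)\|_{L^2_\tau L^\infty_x}
\lesssim\|G\|_{L^2_t\W}.
\]
Let $\epsilon\to0$. Since $w=\D(P_cG-Vw)$, the claim follows from
\eqref{eq:mult} and \eqref{eq:weight}.
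\end{proof}

\section{Lorentz Transformations and Energy}\label{sec:lorentz}

\begin{lem}\label{lem:lorentz}
We have $\|u_L\|_X\simeq\|u\|_X$, with constants depending on $\mu$, and
$(\D F)_L=\D(F_L)$.
\end{lem}

\begin{proof}
The transformation is linear and invertible. It preserves Lebesgue measure and
the region $|x|>|t|$. On that region $|x|$ is comparable to the Euclidean
length of $(x,t)$. Hence $K_L\simeq K$, and $I(\phi_L)\simeq I(\phi)$ for
$\phi\ge0$. The second claim is the Lorentz invariance of the kernel
$\frac1{2\pi}\one_{\{t>0\}}\delta(t^2-|x|^2)$ of $\D$.
\end{proof}

The energy will be estimated only in the original frame.

\begin{lem}\label{lem:energy}
If $Z$ is admissible, then
$\sup_t\|\nabla_{x,t}\D F(t)\|_{L^2}\lesssim\|F^Z\|_{L^2_t\W}$.
\end{lem}

\begin{proof}
Each derivative has the form $\int_{-\infty}^tU(t-s)F(s)\,ds$, where $U(r)$ is
$\cos(rA)$ or $\partial_jS(r)$. These operators are contractions on $L^2$ with
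kernels supported on $|x|=r$. So for $h\in L^2$, the restriction of
$U(t-s)^*h$ to the ball $|x-Z(s)|<R$ depends only on the values of $h$ in the
shell
\[
\big\{y:\ \big|t-s-|y-Z(s)|\big|\le R\big\}.
\]
A given $y$ lies in this shell for a set of $s$ of measure at most
$2R/(1-\ell)$. Thus
\[
\int_{-\infty}^t\|U(t-s)^*h\|^2_{L^2(|x-Z(s)|<R)}\,ds\lesssim R\|h\|_{L^2}^2 .
\]
Multiplying by $R^{-2}$ and summing over $R=1,2,4,\dots$ gives
\[
\int_{-\infty}^t\|\jp{x-Z(s)}^{-1}U(t-s)^*h\|^2_{L^2}\,ds
\lesssim\|h\|^2_{L^2},
\]
which is the dual of the assertion.
\end{proof}

\section{Endpoint Reversed Strichartz Estimates}\label{sec:reversed}

By time reversal it is enough to consider $t\ge0$. In this section all
solutions and sources are set to zero for $t<0$.

\subsection{Free wave equations}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By \eqref{eq:hom} and \eqref{eq:grad}, $\|u\|_X\le E+I(|\nabla F|)^{1/2}$.
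Apply \eqref{eq:embed} along $Y$ to the left side and \eqref{eq:dual} along $Z$
to the right side. As $L^{6/5}\subset L^{6/5,2}$, this proves \eqref{eq:a}.

In the other estimates only the term $\D F$ remains. We use the classical
Li\'enard--Wiechert change of variables. With $P=x+Y(t)$,
\[
(\D F)^Y(x,t)=\int\frac{F(y,\sigma)}{4\pi r}\,dy,\qquad
r=|P-y|,\quad\sigma=t-r .
\]
The map $y\mapsto z=y-Z(\sigma)$ differs from the identity by an
$\ell$-Lipschitz map, so it is a bi-Lipschitz bijection of $\R^3$. Hence
\[
|(\D F)^Y(x,t)|\lesssim\int\frac{|F^Z(z,\sigma)|}{r}\,dz,\qquad
r=t-\sigma=|x+Y(t)-z-Z(\sigma)| .
\]
For fixed $x$ and $z$, the last equation determines $\sigma$ as a function of
$t$, and it implies $(1-\ell)|t_1-t_2|\le(1+\ell)|\sigma_1-\sigma_2|$. So if
$r\ge\rho(x-z)$ for all $t$, Minkowski's inequality gives
\begin{equation}\label{eq:LW}
\|(\D F)^Y(x,\cdot)\|_{L^b_t}\lesssim
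\int\frac{\|F^Z(z,\cdot)\|_{L^b_t}}{\rho(x-z)}\,dz,\qquad b=2,\infty .
\end{equation}
If $Z=Y$, then $|x-z|\le r+\ell r$, and we may take $\rho(x)=|x|/2$. As
$1/|x|\in L^{3,\infty}(\R^3)$, \eqref{eq:LW} yields \eqref{eq:b} and
\eqref{eq:c}. In the setting of \eqref{eq:d}, the norms are translation
invariant, so we may assume $Y(t),Z(t)\in\R d$. Then we may take
$\rho(x)=|\hat x|$, where $\hat x$ is the projection of $x$ onto $\hat d$. As
$1/|\hat x|\in L^{2,\infty}(\R^2)$, \eqref{eq:d} follows.
\end{proof}

\subsection{Perturbed wave equations}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
By density we may assume that $f,g,F$ are test functions. Let $v$ be the free
solution \eqref{eq:free}. Then $v-\D_H(Vv)$ solves the perturbed equation with
the same data and source, so
\[
u=P_cv-\D_HP_c(Vv).
\]
By Lemma \ref{lem:lap} the kernel of $P_b$ is $O(e^{-c|x-y|})$, so $|P_bv|$ is
bounded by an average of spatial translates of $|v|$. Let $N(h)$ denote
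$\|h^Y\|_{L^\infty_xL^2_t}$ or $\|h^Y\|_{L^{6,2}_xL^\infty_t}$. Both are
invariant under such translations, so $N(P_cv)\lesssim N(v)$. Now
\eqref{eq:embed}, Corollary \ref{cor:stat} and \eqref{eq:mult} give
\[
N(u)\lesssim N(v)+\|v\|_{L^\infty_xL^2_t}.
\]
It remains to apply Theorem \ref{thm:free} along $Y$ and along the constant
trajectory $0$, which is parallel to every direction.
\end{proof}

\section{Strichartz Estimates and Energy Estimates}\label{sec:moving}

We work under the assumptions of Definition \ref{def:scat} and write
$V_Y=V(x-Y(t))$, $V_\mu=V(x-\vec\mu t)$.

First note that $\widetilde V$ is regular. Clearly $\widetilde V\in\W$. Let
$\psi=-(-\Delta)^{-1}\widetilde V\psi$ be bounded. Since $\alpha>3$, we have
$|\psi|\lesssim\jp{x}^{-1}$, and then
$|\widetilde V\psi|\lesssim\jp{x}^{-\alpha-1}$. The inequality
$\big||x-y|^{-1}-|x|^{-1}\big|\le|y|/(|x||x-y|)$ now gives
$\psi=c/|x|+O(|x|^{-2})$ at infinity. Thus $\psi$ is a resonance if $c\ne0$,
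and lies in $L^2$ if $c=0$. So $\psi=0$.

\begin{lem}\label{lem:small}
There is a function $\epsilon(T)$, tending to $0$ as $T\to\infty$, such that
for all $h$
\begin{align}
\|\jp{x-\vec\mu t}V_Yh\|_{L^2_{x,t}}&\lesssim\|h\|_X,\label{eq:bdd}\\
\|\jp{x-\vec\mu t}\one_{\{t>T\}}(V_Y-V_\mu)h\|_{L^2_{x,t}}
&\le\epsilon(T)\|h\|_X.\label{eq:small}
\end{align}
\end{lem}

\begin{proof}
Put $y=x-\vec\mu t$. Since $\eta$ is bounded,
$\jp{y}(|V_Y|+|V_\mu|)\lesssim\jp{y}^{1-\alpha}\in L^2_y$. So \eqref{eq:bdd}
follows from the $L^\infty_yL^2_t$ bound in \eqref{eq:embed} along $\vec\mu t$.
Use the same bound for $|y|\ge R$, and \eqref{eq:local} for $|y|<R$. The left
side of \eqref{eq:small} is then at most
\[
\Big(C\|\jp{y}^{1-\alpha}\|_{L^2(|y|\ge R)}
+C_R\sup_{t>T}\|V(\cdot-\eta(t))-V\|_{L^4}\Big)\|h\|_X .
\]
Translation is continuous in $L^4$, so we may take $R$ large and then $T$
large.
\end{proof}

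\begin{proof}[Proof of Theorem \ref{thm:moving}]
We will show that
\begin{equation}\label{eq:goal}
\|\one_{\{t>0\}}u\|_X\lesssim E .
\end{equation}
Let $T>0$ be a large number, to be fixed in Step 3 independently of $u$.

\smallskip
\emph{Step 1: reduction to a forward cone.} Let
\[
\Gamma=\{|x-\vec\mu T|<t-T\},\qquad\Gamma_-=\{|x|<-t\},\qquad
\Omega=\R^{3+1}\setminus(\Gamma\cup\Gamma_-).
\]
Let $v$ solve $(\square+\one_\Omega V_Y)v=0$ with data $(g,f)$. On $\Omega$ we
have $|x-\vec\mu t|\ge(1-|\mu|)(|t|-T)$, so
\[
\|\one_\Omega V_Y(t)\|_{L^3_x}\lesssim_T\jp{t}^{1-\alpha}\in L^1_t(\R).
\]
The energy inequality, the embedding $\dot H^1\subset L^6$ and Gr\"onwall's
lemma show that $v$ exists globally and that
$\|\one_\Omega V_Yv\|_{L^1_tL^2_x}\lesssim_TE$. By Duhamel's formula,
\eqref{eq:hom} and Minkowski's inequality,
\begin{equation}\label{eq:v}
\|v\|_X\le C_TE .
\end{equation}

The difference $u-v$ has zero data and satisfies
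\[
(\square+V_Y)(u-v)=-\one_{\Gamma\cup\Gamma_-}V_Yv .
\]
By finite speed of propagation it vanishes outside $\Gamma\cup\Gamma_-$. Put
$w=\one_\Gamma(u-v)$. The cone $\Gamma_-$ meets neither $\{t>0\}$ nor
$\{t'>0\}$. Hence
\begin{equation}\label{eq:w}
u=v+w\ \text{ on }\{t>0\}\cup\{t'>0\},\qquad
w=-\D\big(\one_\Gamma V_Y(v+w)\big).
\end{equation}
It remains to bound $\|w\|_X$.

\smallskip
\emph{Step 2: an estimate up to a finite time.} In Steps 2 and 3 we work in the
rest frame, using Lemma \ref{lem:lorentz}, and we drop the primes and the
subscript $L$. The cone $\Gamma$ becomes $\{|x|<t-T/\gamma\}$, the potential
$V_\mu$ becomes $\widetilde V(x)$, and the weight in Lemma \ref{lem:small}
becomes comparable to $\jp{x}$.

The source in \eqref{eq:w} is locally square integrable, and
$\Gamma\cap\{t<\tau\}$ is bounded for each $\tau$. Therefore
$(w,w_t)\in C(\R;H^1\times L^2)$, and \eqref{eq:weight} shows that
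\[
N(\tau):=\|\one_{\{t<\tau\}}w\|_X<\infty .
\]
The function $w$ vanishes for $t<T/\gamma$ and solves
\[
w_{tt}+Hw=G,\qquad G:=-\one_\Gamma V_Yv-\one_\Gamma(V_Y-V_\mu)w .
\]
On $\Gamma$ the original time variable exceeds $T$, so Lemma \ref{lem:small}
gives
\begin{equation}\label{eq:G}
b(\tau):=\|\one_{\{t<\tau\}}G\|_{L^2_t\W}\lesssim\|v\|_X+\epsilon(T)N(\tau).
\end{equation}
Here and until $T$ is fixed, implicit constants are independent of $T$ and
$\tau$.

Let $a_j(t)=\jp{w(t),m_j}$ and $a=(a_j)_j$. For $t<\tau$,
\[
w=\D_HP_c(\one_{\{t<\tau\}}G)+\sum_ja_jm_j .
\]
By Corollary \ref{cor:stat} and \eqref{eq:embed},
$\|\one_{\{t<\tau\}}w\|_{L^\infty_xL^2_t}\lesssim
b(\tau)+\|a\|_{L^2(-\infty,\tau)}$. Since also $w=\D(G-\widetilde Vw)$, we
deduce from \eqref{eq:mult} and \eqref{eq:weight} that
\[
N(\tau)\lesssim b(\tau)+\|a\|_{L^2(-\infty,\tau)} .
\]
Next, $\ddot a_j-\kappa_j^2a_j=\jp{G,m_j}$. Multiplying by $a_j$ and
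integrating by parts, we get
\[
\sum_j\int_{-\infty}^\tau(\dot a_j^2+\kappa_j^2a_j^2)\,dt
=a(\tau)\cdot\dot a(\tau)-\sum_j\int_{-\infty}^\tau\jp{G,m_j}a_j\,dt .
\]
Thus $\|a\|_{L^2(-\infty,\tau)}\lesssim b(\tau)+\delta(\tau)$, where
$\delta:=\max(a\cdot\dot a,0)^{1/2}$. Together with \eqref{eq:G}, this gives
\begin{equation}\label{eq:close}
N(\tau)\le C_0\big(\|v\|_X+\epsilon(T)N(\tau)+\delta(\tau)\big).
\end{equation}

\smallskip
\emph{Step 3: the scattering condition.} Fix $T$ such that
$C_0\epsilon(T)\le\frac12$. By \eqref{eq:w}, for almost every $t>0$,
\[
a_j(t)=\jp{u(t),m_j}-\jp{v(t),m_j}.
\]
The first term tends to zero by hypothesis. The second belongs to $L^2_t$,
because $m_j\in L^1$ and $v\in L^\infty_xL^2_t$. Hence
$\liminf_{t\to\infty}|a(t)|=0$. In particular $\frac{d}{dt}|a|^2$ cannot stay
above a positive constant for all large $t$, so $\delta(\tau_n)\to0$ along some
sequence $\tau_n\to\infty$. In \eqref{eq:close} we absorb the middle term, set
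$\tau=\tau_n$, and let $n\to\infty$. We obtain $\|w\|_X\le2C_0\|v\|_X$. With
\eqref{eq:v} and \eqref{eq:w}, this proves \eqref{eq:goal}.

\smallskip
\emph{Step 4: conclusion.} Return to the original frame. Estimate
\eqref{eq:stri} follows from \eqref{eq:goal} and \eqref{eq:embed}. By
\eqref{eq:bdd}, the source $F=-\one_{\{t>0\}}V_Yu$ satisfies
\begin{equation}\label{eq:source}
\|\jp{x-\vec\mu t}F\|_{L^2_{x,t}}\lesssim E .
\end{equation}
For $t\ge0$ we have $u=S(t)f+\cos(tA)g+\D F$, so Lemma \ref{lem:energy} gives
\eqref{eq:energy}. Finally, the potential energy is at most
$\|V\|_{L^{3/2}}\|u(t)\|_{L^6}^2\lesssim E^2$.
\end{proof}

\section{Scattering}\label{sec:scat}

We also recover \cite[Theorem 6.1]{C1}.

\begin{cor}
For every scattering state $u$ there is a free wave $u_+$ of finite energy such
that $\|\nabla_{x,t}(u-u_+)(t)\|_{L^2}\to0$ as $t\to+\infty$.
\end{cor}

\begin{proof}
Let $u_\tau$ be the free wave with the same Cauchy data as $u$ at time
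$\tau>0$, and let $F$ be as in \eqref{eq:source}. For $t>\tau_2>\tau_1$ we have
$u_{\tau_2}-u_{\tau_1}=\D(\one_{\{\tau_1<t<\tau_2\}}F)$. By Lemma
\ref{lem:energy} and \eqref{eq:source}, the family $u_\tau$ is Cauchy in the
conserved free energy norm. Its limit is $u_+$.
\end{proof}

\appendix
\section{The limiting absorption principle}

We use the theorem of Ionescu--Jerison \cite{IJ}: if $V\in L^{3/2}(\R^3)$ is
real, then $-\Delta+V$ has no positive eigenvalues. Note that
$\W\subset L^{3/2}\cap L^2$, so $H$ is self-adjoint on $H^2\subset L^\infty$,
with essential spectrum $[0,\infty)$.

\begin{proof}[Proof of Lemma \ref{lem:lap}]
For $\operatorname{Im}\lambda\ge0$, let $R_0(\lambda)$ be the operator with
kernel $e^{i\lambda|x-y|}/(4\pi|x-y|)$. Since
\[
\sup_x\int\jp{y}^{-2}|x-y|^{-2}\,dy<\infty,
\]
$R_0(\lambda)$ maps $\W$ to $L^\infty$ uniformly in $\lambda$, and
$B(\lambda):=VR_0(\lambda)$ is a Hilbert--Schmidt operator on $\W$. By
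dominated convergence it is continuous in $\lambda$. For the same reason it is
approximated, uniformly in $\lambda$, by truncating its kernel to $|x|,|y|<R$
and $|V(x)|<R$. For $\operatorname{Im}\lambda>0$ we have
$\lambda R_0(\lambda)=i\int_0^\infty e^{i\lambda t}\cos(tA)\,dt$, so Huygens'
principle gives
\[
\|\one_{\{|x|<R\}}R_0(\lambda)\one_{\{|x|<R\}}\|_{L^2\to L^2}\le2R/|\lambda| .
\]
Hence $\|B(\lambda)\|\to0$ as $|\lambda|\to\infty$.

Suppose that $I+B(\lambda)$ is not invertible. Then $\phi=-V\psi$ with
$\psi=R_0(\lambda)\phi\in L^\infty$, for some nonzero $\phi\in\W$. By
regularity, $\lambda\ne0$. Suppose that $\lambda$ is real. By Hardy's
inequality $R_0(\lambda)$ maps $\W$ to its dual, so
$\jp{\psi,\phi}=-\int V|\psi|^2$ is finite and real. On the other hand,
\[
\operatorname{Im}\jp{R_0(\lambda)\phi,\phi}
=c\lambda\int_{\mathbb S^2}|\widehat\phi(\lambda\omega)|^2\,d\omega,
\qquad c\ne0 .
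\]
(This holds for test functions, and both sides are continuous on $\W$.) So
$\widehat\phi\in H^1$ vanishes on the sphere $|\xi|=|\lambda|$. Hardy's
inequality in the radial variable gives
$\widehat\psi=\widehat\phi/(|\xi|^2-\lambda^2)\in L^2$. Then $\lambda^2$ is a
positive eigenvalue, which is impossible. Thus $\operatorname{Im}\lambda>0$,
$\psi\in H^2$, and $\lambda^2$ is a negative eigenvalue.

Conversely, if $Hm=-\kappa^2m$ with $m\in H^2$, $m\neq0$ and $\kappa\ge0$, then
$m=-R_0(i\kappa)Vm$, and $Vm$ lies in the kernel of $I+B(i\kappa)$. Since
$I+B(\lambda)$ is invertible near $0$ and near $\infty$, zero is not an
eigenvalue, and the negative eigenvalues lie in a compact subset of
$(-\infty,0)$. They belong to the discrete spectrum, so $P_b$ has finite rank.

To see that $m$ decays, let $\theta=\min(e^{\kappa|x|},n)$. Then
$\theta(x)\le e^{\kappa|x-y|}\theta(y)$, so
$\theta|m|\le R_0(0)(|V|\theta|m|)$ and
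\[
\|\theta m\|_{L^\infty}\le Ce^{\kappa R}\|V\|_\W\|m\|_{L^\infty}
+C\|\one_{\{|x|>R\}}V\|_\W\|\theta m\|_{L^\infty}.
\]
Choose $R$ so large that the last term can be absorbed, and let $n\to\infty$.
This gives $|m|\lesssim e^{-\kappa|x|}$, and so $P_c$ is bounded on $\W$.

Outside small discs around the points $i\kappa_j$, the inverse
$(I+B(\lambda))^{-1}$ is uniformly bounded. There \eqref{eq:lap} follows from
$(H-\lambda^2)^{-1}=R_0(\lambda)(I+B(\lambda))^{-1}$. Inside the discs,
$(H-\lambda^2)^{-1}P_c$ is uniformly bounded from $L^2$ to
$H^2\subset L^\infty$, by the spectral theorem.
\end{proof}

\end{document}
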